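\documentclass[11pt, reqno, english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\usepackage{url}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage{enumerate, paralist}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Coupled embeddability by counting]{Coupled embeddability by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
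We give a short, self-contained proof of the sharp coupled nonembeddability theorem of Frick and Harrison for pairs of simplicial complexes. The known proof reduces it to a Borsuk--Ulam theorem for products of spheres. Ours counts alternating simplices modulo two and checks that the count obeys Pascal's rule; it uses no Borsuk--Ulam theorem, mapping degree, cohomology, or general position argument. The same count gives their more general obstruction in terms of Kneser graphs. We also prove their genericity theorem for manifolds without jet transversality.
\end{abstract}

\maketitle

\section{Introduction}

Let $f \colon X \times Y \to \R^d$ be a continuous map. Two points $x_1,x_2 \in X$ and two points $y_1,y_2 \in Y$ span a rectangle in $X \times Y$, and $f$ sends its corners to a (possibly degenerate) parallelogram exactly when
\[
\Phi_f(x_1,x_2,y_1,y_2) = f(x_1,y_1) - f(x_2,y_1) - f(x_1,y_2) + f(x_2,y_2)
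\]
vanishes. How large must $d$ be for such parallelograms to be avoidable? Frick and Harrison~\cite{FrickHarrison} introduced the following notions to study this question.

\begin{definition}
The map $f$ is a \emph{coupled embedding} if $\Phi_f \neq 0$ whenever $x_1 \neq x_2$ and $y_1 \neq y_2$. If $X$ and $Y$ are simplicial complexes, $f$ is a \emph{coupled almost-embedding} if $\Phi_f \neq 0$ whenever $x_1,x_2$ lie in disjoint faces of $X$ and $y_1,y_2$ lie in disjoint faces of $Y$.
\end{definition}

In~\cite{FrickHarrison} the parallelograms are first described through splittings of $\R^d$; the equation $\Phi_f=0$ is the form of the condition used in the proofs there. Every coupled embedding of complexes is a coupled almost-embedding.

\begin{problem}
Given $p$ and $q$, in which dimensions does every pair of manifolds, or of simplicial complexes, of dimensions $p$ and $q$ admit a coupled embedding?
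\end{problem}

The two main results of~\cite{FrickHarrison} address this problem. Simplicial complexes are finite throughout. We write $\Delta^{(p)}_{2p+2}$ for the $p$-skeleton of the simplex with $2p+3$ vertices, and $[3]^{*(p+1)}$ for the join of $p+1$ three-point sets.

\begin{theorem}[{\cite[Theorem 1.7]{FrickHarrison}}]
\label{thm:exist}
Let $M$ and $N$ be compact smooth manifolds with $\dim M = p$ and $\dim N = q$.
\begin{compactenum}[(a)]
\item If $d > 2p+2q$, the coupled embeddings form a residual subset of $C^\infty(M \times N,\R^d)$.
\item If $p,q \geq 1$, some smooth map $M \times N \to \R^{2p+2q-2}$ is a coupled embedding.
\end{compactenum}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{FrickHarrison}}]
\label{thm:obstruct}
Let $p,q \geq 0$ be integers whose binary expansions have no one in common. Any two simplicial complexes of dimensions $p$ and $q$ admit a coupled embedding into $\R^{2p+2q+1}$. This is sharp: for
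\[
K \in \left\{\Delta^{(p)}_{2p+2},\ [3]^{*(p+1)}\right\} \quad \text{and} \quad L \in \left\{\Delta^{(q)}_{2q+2},\ [3]^{*(q+1)}\right\},
\]
there is no coupled almost-embedding $K \times L \to \R^d$ with $d \leq 2p+2q$.
\end{theorem}

We prove both theorems, our main purpose being a simpler proof of the lower bound in Theorem~\ref{thm:obstruct}. The proof in~\cite{FrickHarrison} extends $f$ to a product of simplices, passes to deleted joins, adds constraint functions built from colorings of Kneser graphs, and then invokes a theorem of Ramos~\cite{Ramos} on $(\Z/2)^2$-equivariant maps from products of spheres. That theorem carries the difficulty. Ramos proved it with generic equivariant PL approximations, and Chan, Chen, Frick, and Hull~\cite{ChanEtal} reproved it with mapping degrees and obstruction theory. It can also be obtained from characteristic classes, the method used in Simon's recent work on products of simplices~\cite{Simon}.

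None of these steps is needed below. We work directly with pairs of disjoint faces of $K$ and of $L$. A coupled almost-embedding labels the vertices of a fine triangulation by $\pm 1,\dots,\pm d$, and we show that the number of simplices with $2p+2q+1$ alternating labels is congruent to $\binom{2p+2q}{2p}$ modulo two. The argument rests on one observation about words in two letters, and uniform continuity is its only analytic input.

The ingredients have classical sources. Alternating simplices and Lemma~\ref{lem:word} are due to Fan~\cite{Fan52,Fan67}; see Hanke, Sanyal, Schultz, and Ziegler~\cite{HankeEtal} for the chain-level treatment and its history, and~\cite{Djaljapayan} for a recent use of the same lemma on the faces of a cube. Repeatedly halving a symmetric cycle is the device behind Yang's index~\cite{Yang}. The count in Lemma~\ref{lem:vk} is essentially van Kampen's~\cite{vanKampen}. The binomial condition goes back to Hopf~\cite{Hopf}, and Pascal's rule appears, for zeros of equivariant maps on products of spheres, as a case of Ramos' recursion~\cite{Ramos,ChanEtal}. Our contribution is to apply Fan's count both to pairs of faces and to the labeled triangulation, and to link the two by a single induction, Proposition~\ref{prop:product}.

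Section~\ref{sec:prelim} contains the upper bound for complexes. In Section~\ref{sec:existence} we prove Theorem~\ref{thm:exist}, replacing the transversality theorem of~\cite{FrickHarrison} by a translation. In Section~\ref{sec:nonexistence} we prove the lower bound of Theorem~\ref{thm:obstruct}, and afterwards show that the general Kneser graph obstruction of~\cite{FrickHarrison} costs only one more lemma.

\section{Preliminaries and upper bounds}
\label{sec:prelim}

\subsection{Products of polynomials}

The upper bounds are obtained as in~\cite{FrickHarrison}. If $g$ and $h$ are injective continuous maps from $X$ and $Y$ to finite-dimensional spaces of real or complex polynomials, then $f(x,y) = g(x)h(y)$ is a coupled embedding, since
\begin{equation}
\label{eq:poly}
\Phi_f(x_1,x_2,y_1,y_2) = \big(g(x_1)-g(x_2)\big)\big(h(y_1)-h(y_2)\big)
\end{equation}
and a product of nonzero polynomials is nonzero.

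\begin{proof}[Proof of Theorem \ref{thm:obstruct}, upper bound]
Let $K$ be a $p$-dimensional complex with vertices $1,\dots,n$. In barycentric coordinates, define $g \colon K \to \R^{2p+1}$ by $g(x) = \sum_v x_v\,(v,v^2,\dots,v^{2p+1})$. If $g(x)=g(x')$, then $\sum_v (x_v-x'_v)v^k = 0$ for $k=0,\dots,2p+1$. At most $2p+2$ of the numbers $x_v-x'_v$ are nonzero, so all of them vanish by Vandermonde's determinant. Thus $K$ injects into the real polynomials of degree at most $2p$. Likewise a $q$-dimensional complex injects into those of degree at most $2q$. The products lie in a space of dimension $2p+2q+1$, and \eqref{eq:poly} applies.
\end{proof}

\subsection{Binary expansions}
\label{sec:binary}

If the binary expansions of $i$ and $j$ have no one in common, then $\binom{i+j}{i}$ is odd. Indeed, modulo two we have $(1+z)^{i+j} = \prod (1+z^{2^k})$, with one factor for each power $2^k$ in the expansion of $i+j$. These powers include those of $i$, so $z^i$ occurs exactly once when the product is multiplied out.

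\section{Manifolds: existence}
\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}(a)]
The quadruples $(x_1,x_2,y_1,y_2)$ with $x_1 \neq x_2$ and $y_1 \neq y_2$ form a manifold $Q$ of dimension $2p+2q$. Cover $Q$ by countably many boxes $B = U_1 \times U_2 \times V_1 \times V_2$, where $U_1,U_2$ are disjoint compact subsets of $M$ and $V_1,V_2$ are disjoint compact subsets of $N$. The set $G_B$ of smooth maps $f$ such that $\Phi_f$ has no zero on $B$ is open, and the intersection of all $G_B$ is the set of smooth coupled embeddings. It remains to see that $G_B$ is dense.

Choose smooth functions $\alpha$ on $M$ and $\beta$ on $N$ that equal $1$ on $U_1$ and $V_1$ and vanish on $U_2$ and $V_2$, respectively. Given $f$ and $v \in \R^d$, put $f_v(x,y) = f(x,y) - \alpha(x)\beta(y)v$. Then $\Phi_{f_v} = \Phi_f - v$ on $B$. The smooth image $\Phi_f(Q)$ has measure zero because $\dim Q < d$, so there are arbitrarily small $v$ outside it. For these $f_v \in G_B$, and $f_v \to f$ as $v \to 0$.
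\end{proof}

For part (b) we keep the argument of~\cite{FrickHarrison}. It uses Whitney's theorem~\cite{Whitney} that a smooth manifold of dimension $p \geq 1$ embeds smoothly in $\R^{2p}$.

\begin{proof}[Proof of Theorem \ref{thm:exist}(b)]
Embed $M$ in $\C^p$ and $N$ in $\C^q$, viewed as the complex polynomials of degree less than $p$ and less than $q$. The products lie in $\C^{p+q-1} = \R^{2p+2q-2}$, and \eqref{eq:poly} applies.
\end{proof}

\begin{remark}
The hypothesis $p,q \geq 1$ is tacit in~\cite{FrickHarrison}; the statement fails for two points and a circle. Some form of Whitney's theorem is unavoidable here: for $M=S^1$, part (b) yields an injection $y \mapsto f(x_1,y)-f(x_2,y)$ of $N$ into $\R^{2q}$.
\end{remark}

\section{Simplicial complexes: nonexistence}
\label{sec:nonexistence}

\subsection{Alternating words}

A \emph{word} is a finite sequence of signs $+$ and $-$. It is \emph{alternating} if consecutive letters always differ, and \emph{positive} if it is alternating and starts with $+$.

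\begin{lemma}[Fan]
\label{lem:word}
In a word of length at least two, the number of positions whose deletion leaves a positive word is odd if and only if the word is alternating.
\end{lemma}

\begin{proof}
If two consecutive letters agree, then one of them has to be deleted, and both choices leave the same word. The number is then $0$ or $2$. If the word is alternating, then the first or the last letter has to be deleted. The two resulting words are alternating and start with opposite signs, so the number is $1$.
\end{proof}

All chains have coefficients in $\Z/2$. Thus a $k$-chain in a polyhedral complex is a set of $k$-cells, the boundary of a cell is the sum of its facets, $0$-chains have boundary zero, and we have $\partial\partial = 0$ and $\partial(a \times b) = \partial a \times b + a \times \partial b$.

Suppose that every cell carries a word. For a chain $c$, let $A(c)$ and $P(c)$ be the numbers, modulo two, of its cells whose words are alternating and positive, respectively. Both are additive in $c$. If an involution $s$ of the complex changes every sign in every word, then
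\begin{equation}
\label{eq:swap}
A(c) = P(c+sc).
\end{equation}
In the two situations below, the words of the facets of a cell arise by deleting one letter, and Lemma~\ref{lem:word} will give
\begin{equation}
\label{eq:stokes}
A(c) = P(\partial c) \qquad \text{if } \dim c \geq 1.
\end{equation}

\subsection{Deleted products and half-cycles}

Let $K$ be a simplicial complex on ground set $[n] = \{1,\dots,n\}$. Its \emph{deleted product} $K^2_\Delta \subset K \times K$ consists of the cells $\sigma \times \tau$, where $\sigma$ and $\tau$ are disjoint nonempty faces. To obtain the word of $\sigma \times \tau$, list $\sigma \cup \tau$ in increasing order and write $+$ for elements of $\sigma$ and $-$ for elements of $\tau$. Every $0$-cell is alternating. The involution $s$ that exchanges the factors fixes no cell and changes all signs, so \eqref{eq:swap} holds.

The facets of a cell of positive dimension arise by deleting one element of $\sigma \cup \tau$, except that neither factor may become empty. Such a forbidden deletion leaves a constant word of length at least two, which is not positive. Hence Lemma~\ref{lem:word} gives \eqref{eq:stokes}.

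\begin{definition}
A chain $a$ in $K^2_\Delta$ is an \emph{odd half-cycle} if $\partial(a+sa) = 0$ and $A(a)=1$.
\end{definition}

\begin{lemma}
\label{lem:half}
If $a$ is an odd half-cycle of dimension $i \geq 1$, then $\partial a = a' + sa'$ for an odd half-cycle $a' \subset \partial a$ of dimension $i-1$.
\end{lemma}

\begin{proof}
The chain $\partial a$ is $s$-invariant, so its cells come in pairs. Let $a'$ consist of one cell from each pair. Then $\partial(a'+sa') = \partial\partial a = 0$, and $A(a') = P(\partial a) = A(a)$ by \eqref{eq:swap} and~\eqref{eq:stokes}.
\end{proof}

\begin{lemma}
\label{lem:vk}
If $K = \Delta^{(p)}_{2p+2}$ or $K = [3]^{*(p+1)}$, then $K^2_\Delta$ contains an odd half-cycle of dimension $2p$.
\end{lemma}

\begin{proof}
In the case of the join, number the vertices so that the triples are $\{1,2,3\}, \{4,5,6\}$, and so on. Let $a$ be the sum of the cells $\sigma \times \tau$ with $\dim \sigma = \dim \tau = p$ and $\min \sigma < \min \tau$. Then $a+sa$ is the sum of all $2p$-cells. It is a cycle, since each $(2p-1)$-cell lies in exactly two $2p$-cells: its smaller factor can be completed by either of the two unused vertices of the simplex, or by either of the two unused vertices in the triple that this factor misses.

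An alternating cell of $a$ is determined by the vertices it omits. These are one arbitrary vertex of the simplex, or one arbitrary vertex from each triple. So there are $2p+3$ or $3^{p+1}$ such cells, and $A(a)=1$.
\end{proof}

\subsection{Pascal's rule}

\begin{proposition}
\label{prop:product}
Suppose that $K^2_\Delta$ and $L^2_\Delta$ contain odd half-cycles of dimensions $i$ and $j$, and that $\binom{i+j}{i}$ is odd. If $f \colon K \times L \to \R^d$ is a coupled almost-embedding, then $d \geq i+j+1$.
\end{proposition}

\begin{proof}
Let $Z = K^2_\Delta \times L^2_\Delta$, and let $s$ and $t$ be the involutions of $Z$ coming from its two factors. The map $\Phi = \Phi_f \colon Z \to \R^d$ satisfies $\Phi \circ s = \Phi \circ t = -\Phi$ and has no zero, so $\mu = \min_Z \|\Phi\|_\infty$ is positive. Subdivide $Z$ barycentrically, as often as needed to make $\|\Phi(v)-\Phi(w)\|_\infty < \mu$ on every edge~$vw$. We identify each cell of $Z$ with the sum of the simplices of the same dimension that it contains. This identification commutes with $\partial$, $s$, and $t$.

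The \emph{index} of a vertex $v$ is the least $k \in [d]$ with $|\Phi_k(v)| = \|\Phi(v)\|_\infty$, and its \emph{sign} is the sign of this coordinate $\Phi_k(v)$. By the choice of subdivision, adjacent vertices of equal index have equal sign. We may therefore define the word of a simplex by listing its vertices in order of increasing index and reading their signs; ties do not matter. Both $s$ and $t$ preserve indices and change signs, so \eqref{eq:swap} holds for each of them. Lemma~\ref{lem:word} gives \eqref{eq:stokes}.

We claim that for all odd half-cycles $a$ in $K^2_\Delta$ and $b$ in $L^2_\Delta$, of any dimensions $i$ and $j$,
\begin{equation}
\label{eq:product}
A(a \times b) \equiv \binom{i+j}{i} \pmod 2.
\end{equation}
We use induction on $i+j$. If $i=j=0$, then $a$ and $b$ have an odd number of points. So does $a \times b$, and one-letter words are alternating. If $i+j>0$, then \eqref{eq:stokes} gives
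\[
A(a \times b) = P(\partial a \times b) + P(a \times \partial b).
\]
The first term is zero if $i=0$. Otherwise, by Lemma~\ref{lem:half}, \eqref{eq:swap}, and induction, it equals
\[
P\big(a' \times b + s(a' \times b)\big) = A(a' \times b) \equiv \binom{i+j-1}{i-1}.
\]
In the same way, using $t$, the second term is zero if $j=0$ and is $\binom{i+j-1}{i}$ otherwise. Pascal's rule now yields \eqref{eq:product}.

For the half-cycles in the statement, \eqref{eq:product} shows that some simplex of dimension $i+j$ is alternating. Its $i+j+1$ vertices have strictly increasing indices in $[d]$, so $d \geq i+j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruct}, lower bound]
The binary expansions of $2p$ and $2q$ have no one in common, so $\binom{2p+2q}{2p}$ is odd by Section~\ref{sec:binary}. Apply Proposition~\ref{prop:product} to the half-cycles of Lemma~\ref{lem:vk}.
\end{proof}

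\subsection{Colorings of nonfaces}

The proofs of the main theorems are now complete. Frick and Harrison deduce Theorem~\ref{thm:obstruct} from a more general obstruction, a coupled version of Sarkaria's coloring/embedding theorem (see \cite[Theorem 5.8.2]{Matousek}), and we finish by recovering this as well. A \emph{nonface} of a complex on ground set $[n]$ is a subset of $[n]$ that is not a face. A coloring of the nonfaces is \emph{proper} if disjoint nonfaces receive different colors, that is, if it is a proper coloring of their Kneser graph.

\begin{theorem}[{\cite[Theorem 4.7]{FrickHarrison}}]
\label{thm:kneser}
For $\ell=1,2$, let $K_\ell$ be a complex on ground set $[n_\ell]$ whose nonfaces are properly colored with $c_\ell$ colors, and assume that $m_\ell = n_\ell-c_\ell-2 \geq 0$. If the binary expansions of $m_1$ and $m_2$ have no one in common, then no map $K_1 \times K_2 \to \R^{m_1+m_2}$ is a coupled almost-embedding.
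\end{theorem}

By Proposition~\ref{prop:product} and Section~\ref{sec:binary}, this follows from the next lemma. The freedom to choose which half of a cycle to keep plays the role of the constraint functions in~\cite{BFZ,FrickHarrison}.

\begin{lemma}
Let $K$ be a complex on ground set $[n]$ whose nonfaces are properly colored by $1,\dots,c$, where $c \leq n-2$. Then $K^2_\Delta$ contains an odd half-cycle of dimension $n-c-2$.
\end{lemma}

\begin{proof}
In the deleted product of the full simplex on $[n]$ we construct odd half-cycles $a_0,\dots,a_c$ such that $\dim a_r = n-r-2$ and neither factor of any cell of $a_r$ contains a nonface of color at most~$r$. Then $a_c$ lies in $K^2_\Delta$.

Let $a_0$ be the sum of the cells $\sigma \times \tau$ with $\sigma \cup \tau = [n]$ and $1 \in \sigma$. Exactly one of them is alternating. Moreover $a_0+sa_0$ is a cycle, because an $(n-3)$-cell omits one vertex, which can be added to either factor.

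Given $a_{r-1}$ with $r \leq c$, let $e$ be the sum of those of its cells whose second factor contains a nonface of color $r$. Flip these cells, that is, put $a = a_{r-1}+e+se$. Then $a+sa = a_{r-1}+sa_{r-1}$, so $a$ is an odd half-cycle by~\eqref{eq:swap}. Two disjoint sets cannot both contain a nonface of color $r$. Hence color $r$ does not occur in the second factor of any cell of $a$, nor of any cell of $\partial a$. Since $\partial a$ is $s$-invariant, color $r$ does not occur in its first factors either. Smaller colors remain absent from both factors, so we may take for $a_r$ the chain $a' \subset \partial a$ of Lemma~\ref{lem:half}.
\end{proof}

\end{document}
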